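# Torus charts on smooth Fano threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves da Silva, Figueroa, Moraga and Yáñez proved that a rational smooth Fano threefold is of cluster type, apart from a short list of exceptions. We give a simpler proof. Each non-toric case reduces to the complement in $\mathbb A^3$ of a surface $z(xy-\gamma)+c(x,y)=0$, where the torus can be written down. We also shorten their proof that a general prime Fano threefold of genus 7 is not of cluster type.

## 1. Introduction

Smooth complex Fano threefolds form 105 deformation families [IP99, MM81]. In 88 of them the general member is rational [IP99, AB92]. The cluster type property strengthens rationality: it asks for an open torus whose invariant volume form has no zeros on the threefold. Loginov, Moraga and Vasilkov [LMV24] proved a weaker property, the existence of a toric model, for a general member of each of the 88 families. The main theorem of [AFMY26] is the following.

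**Theorem 1.1.** *Let $X$ be a smooth Fano threefold whose family has a rational general member and is not № 1.6. If the family is № 2.4 or № 10.1, assume that $X$ is general in it. Then $X$ is of cluster type.*

Sections 2–6 prove this theorem. Blow-ups of $\mathbb P^3$ and of the quadric are treated in Sections 3 and 4, the main series in Section 5, and the other families in Section 6.

### 1.1. The family № 1.6

Section 7 proves the complementary result of [AFMY26].

**Theorem 1.2.** *A general prime Fano threefold of genus 7 is not of cluster type.*

**Corollary 1.3.** *Exactly 87 families have a general member of cluster type.*

### 1.2. Comparison with earlier work

The proof of Theorem 1.1 in [AFMY26] uses a theorem on pairs of complexity one, criteria for conic and del Pezzo fibrations proved with the minimal model program, and the classification of Fano threefolds with a two-dimensional torus action. We replace all of these by one change of variables, Lemma 2.3. That lemma is a coordinate form of a special case of the triple point criterion [AFM26, Proposition 5.2]. Explicit tori in complements of quartic surfaces also appear in [MO26].

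The main series becomes shorter too. Every hyperplane section of the quintic del Pezzo threefold is part of a cluster type boundary. This settles genus 12 at once, including the Mukai–Umemura threefold. In genus 9 and 10, [AFMY26] relies on a theorem of Virin [Vir26], for which we give a short proof. Like Virin in genus 9, we use the curve of incident pairs of lines, but we reach the contradiction differently.

Several ideas are taken from [LMV24, AFMY26]:

- placing the centres of blow-ups in a boundary;
- the use of double projection;
- the boundaries for № 2.18 and № 3.2;
- the proof of Lemma 3.3 and the chain argument in Lemma 5.5;
- for Theorem 1.2, the obstruction by log canonical places and Lemmas 7.3 and 7.4.

In Section 7, one parameter count and one inequality for degree five replace the separate classifications of boundaries and most of the case-by-case estimates. We use no result of [AFMY26] without proof. We do not revisit its results on cylinders or its special examples in № 2.4.

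## 2. Preliminaries

We work over $\mathbb C$ and use the descriptions of the families in [IP99, Chapter 12] and [MM81]. The *rank* of a double point of a surface in a smooth threefold is the rank of the quadratic term of its equation.

### 2.1. Cluster type boundaries

Let $\Omega=d\log t_1\wedge d\log t_2\wedge d\log t_3$ be the invariant form on $\mathbb G_m^3$.

**Definition 2.1.** A smooth projective threefold $X$ is *of cluster type* if there is a birational map $\mathbb G_m^3\dashrightarrow X$, an open embedding outside codimension two, such that $\Omega$ has no zeros on $X$. The polar divisor $B\in|-K_X|$ of $\Omega$ is then a *cluster type boundary*.

**Lemma 2.2.** *Let $B$ be a cluster type boundary on $X$, and let $X'$ be smooth and projective. In each of the following cases, $X'$ has a cluster type boundary containing the strict transform of $B$.*

1. *$X'$ is the blow-up of a smooth curve in $B$, or of a singular point of $B$. If the curve lies in $\operatorname{Sing}B$, the new boundary also contains the exceptional divisor.*
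2. *There is a birational map $X\dashrightarrow X'$ that extracts no divisor and contracts only components of $B$.*

*Proof.* No divisor of the torus is contracted, since $\Omega$ is regular on the torus. In (1), the order of $\Omega$ along the divisor over the centre $Z$ is $\operatorname{codim}Z-1-\operatorname{mult}_ZB\le0$. ∎

### 2.2. A criterion

A polynomial on $\mathbb A^3$ is *admissible* if, in suitable affine coordinates, it has the form
$$f=z(xy-\gamma)+c(x,y),\qquad\gamma\in\mathbb C,\quad c\in\mathbb C[x,y].$$

**Lemma 2.3.** *Suppose that $X$ contains $\mathbb A^3\setminus\{f=0\}$ as an open subset, with $f$ admissible. If $dx\wedge dy\wedge dz/f$ has no zeros on $X$, then its polar divisor is a cluster type boundary.*

*Proof.* Put $(t_1,t_2,t_3)=(x,\,xy-\gamma,\,f)$. Where $t_1t_2t_3\ne0$ we can solve for $y$ and then for $z$, so this open set is $\mathbb G_m^3$. The Jacobian is $t_1t_2$, so $\Omega=dx\wedge dy\wedge dz/f$. ∎

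There are two common sources of admissible polynomials.

- **(A)** Let $q(x,y)$ define a conic meeting the line at infinity in two distinct points. Then $q=xy-\gamma$ after an affine change, so $zq+c(x,y)$ is admissible. If the conic has rank at least two, a general line can serve as the line at infinity.
- **(B)** Let $g(x,y,z)$ have degree two, and suppose that $g(x,y,0)$ has nondegenerate quadratic part. Then $g=xy+c(z)$ after an affine change fixing $z$. So $zg=x(yz)+zc(z)$ is admissible.

Charts on complete intersections come from Cramer's rule. Let $f_1,\dots,f_r$ be polynomials in $x,y,z,w_1,\dots,w_r$ of degree at most one in the $w_j$, and let $\delta(x,y,z)=\det(\partial f_i/\partial w_j)$. Then $\{f_1=\dots=f_r=0,\ \delta\ne0\}\simeq\mathbb A^3\setminus\{\delta=0\}$. For any polynomial $b(x,y,z)$,
$$\operatorname{Res}\frac{dx\wedge dy\wedge dz\wedge dw_1\wedge\dots\wedge dw_r}{b\,f_1\cdots f_r}=\pm\frac{dx\wedge dy\wedge dz}{b\,\delta}.\tag{2.1}$$
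Suppose that, in a standard chart of a toric variety, the $f_i$ define a smooth complete intersection $X$ and $b$ defines a divisor $B\in|-K_X|$. By adjunction, the form (2.1) has divisor $-B$. So **$B$ is a cluster type boundary whenever $b\delta$ is admissible.**

We also use the following form of Bertini's theorem.

**Lemma 2.4.** *Let $C$ be a smooth curve in a smooth projective threefold. If $\mathcal I_C\otimes L$ is globally generated, then a general member of $|L|$ containing $C$ is smooth.*

*Proof.* Bertini's theorem applies off $C$. Along $C$, a general section of the globally generated rank two bundle $N_C^\vee\otimes L$ has no zeros. ∎

### 2.3. Double projection from a line

Let $X$ be a prime Fano threefold of genus $g\in\{7,9,10,12\}$ and put $H=-K_X$. It contains lines. A line is *ordinary* if its normal bundle is $\mathcal O\oplus\mathcal O(-1)$. We write $\mathbb Q^3$ for the smooth quadric and $V_d$ for a del Pezzo threefold of degree $d$.

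**Theorem 2.5** ([Isk89], [IP99, §4.3], [Pro25, Theorem 8.3]). *Let $Y\to X$ be the blow-up of a line $\ell$, with exceptional divisor $E$. There is a flop $Y\dashrightarrow Y^+$ over the anticanonical model, and $|H-2E|$ defines a morphism $\psi$ on $Y^+$.*

1. *If $g=7$, then $\psi$ is a fibration over $\mathbb P^1$ in quintic del Pezzo surfaces.*
2. *If $g=9,10,12$, then $\psi$ is the blow-up of a smooth curve $\Gamma$ in $W=\mathbb P^3,\mathbb Q^3,V_5$, respectively. The surface $F_\ell=\psi(E^+)$ contains $\Gamma$. It is a cubic, a quadric section, or a hyperplane section, respectively.*

*If $\ell$ is ordinary, the flopping curves are the strict transforms of the finitely many lines meeting $\ell$.*

Suppose that $\ell$ is ordinary. Then $E\simeq\mathbb F_1$ and $-K_Y|_E=\mathsf s+2\mathsf f$, where $\mathsf s$ is the negative section and $\mathsf f$ is a ruling. The flopping curves are disjoint, because $X$ is an intersection of quadrics and contains no plane. The divisor $E$ has degree $1$ on each flopping curve, and $E^+$ has degree $-1$ on each flopped curve.

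## 3. Blow-ups of projective space

**Theorem 3.1.** *Every member of № 2.9, 2.12, 2.15, 2.25, 2.27, 2.28, 2.30, 3.6, 3.11, 3.12, 3.14, 3.16, 3.18, 3.23 and 4.6 is of cluster type, and so is a general member of № 2.4.*

**Proposition 3.2.** *Let $F\subset\mathbb P^3$ be a cubic with a double point $p$. Let $H$ be a plane meeting the tangent cone at $p$ in two distinct lines. Then $F+H$ is a cluster type boundary. Such a plane exists if $p$ has rank at least two.*

*Proof.* Take $H$ as the plane at infinity and $p$ as the point at infinity of the $z$-axis. The equation of $F$ is then $zq(x,y)+c(x,y)$, with $q$ as in (A). ∎

**Lemma 3.3.** *Let $C\subset\mathbb P^3$ be a smooth nonplanar curve cut out by cubics, with $h^0(\mathcal I_C(3))\ge3$. Then $C$ lies on a cubic with a double point of rank at least two.*

*Proof.* Choose independent cubics $F_1,F_2,F_3$ through $C$ such that $F_1,F_2$ are transversal at a general point of $C$. Near that point, take local coordinates $u=F_1$, $v=F_2$ and $w$, and write $F_3=au+bv$. For $p\in C$ nearby, the cubic $F_3-a(p)F_1-b(p)F_2$ has quadratic term
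$$(w-w(p))\bigl(a_w(p)u+b_w(p)v\bigr)+q(u,v)$$
at $p$. This has rank at least two unless $a_w(p)=b_w(p)=0$. If that happened for every $p$, a fixed cubic would be singular along $C$. It would then contain all secants of $C$, but these fill $\mathbb P^3$. ∎

*Proof of Theorem 3.1.* In each case we find a boundary to which Lemma 2.2 applies.

*№ 2.28, 2.30, 3.14, 3.18, 3.23, 4.6.* The centres are plane curves and points. Use four independent planes, with each curve on one of them and each point on two.

*№ 2.15, 2.25, 2.27, 3.6, 3.11, 3.12, 3.16.* One centre is a curve on an irreducible quadric $G$. There may be one more centre, a line or a point of the curve, and in that case $G$ can be chosen smooth. Take a general plane $H$ through this further centre, if there is one, and a general plane $H'$. The line $H\cap H'$ meets $G$ in two distinct points. Apply Proposition 3.2 to $F=G+H'$ at one of them.

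*№ 2.9, 2.12.* The centre is cut out by cubics and has degree and genus $(7,5)$ or $(6,3)$. Riemann–Roch gives $h^0(\mathcal I_C(3))\ge3$, so Lemma 3.3 and Proposition 3.2 apply.

*№ 2.4.* A general pencil of cubics contains a cubic with an ordinary double point, so Proposition 3.2 applies. ∎

## 4. Blow-ups of the quadric

**Theorem 4.1.** *Every member of № 1.16, 2.7, 2.13, 2.17, 2.21, 2.23, 2.29, 2.31, 3.10, 3.15, 3.19, 3.20, 4.4 and 5.1 is of cluster type.*

**Lemma 4.2.** *Let $F=\{Q_1=Q_2=0\}\subset\mathbb P^4$ be a smooth intersection of two quadrics containing the line $x_0=x_1=x_2=0$. Write $Q_i=w_1a_{i1}(x)+w_2a_{i2}(x)+q_i(x)$. Then $\det(a_{ij})$ defines a smooth conic.*

*Proof.* A relation $\sum\lambda_i\mu_ja_{ij}=0$ with $\lambda,\mu\ne0$ would make $F$ singular at the point $w=\mu$ of the line. So the linear relations among the four forms $a_{ij}$ contain no matrix of rank one. They are therefore spanned by one invertible matrix. After a change of the $Q_i$, the only relation is $a_{12}=a_{21}$. ∎

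**Proposition 4.3.** *Let $F\subset\mathbb Q^3$ be a quadric section and $H$ a hyperplane section. Then $F+H$ is a cluster type boundary in each of the following cases.*

1. *$F$ has a double point $p$, and $H$ is smooth at $p$ and meets the tangent cone of $F$ in two distinct lines. Such an $H$ exists if $p$ has rank at least two.*
2. *$F$ is smooth, and $H$ is general among the hyperplane sections through a line of $F$.*

*Proof.* (1) Write $\mathbb Q^3=\{ux_0+q(x_1,x_2,x_3)=0\}$, with $p$ the point $x=0$. Since $F$ is singular at $p$, it has an equation $g(x_0,\dots,x_3)$ not involving $u$. Its tangent cone at $p$ is $g(0,x_1,x_2,x_3)=0$. The chart $x_0=1$ is $\mathbb A^3$, and we choose affine coordinates on it with $H=\{z=0\}$. Then $zg$ is admissible by (B). The form $dx\wedge dy\wedge dz$ has divisor $-3\{x_0=0\}$, so dividing it by $zg$ gives the divisor $-F-H$.

(2) Use the notation of Lemma 4.2, with $\mathbb Q^3=\{Q_1=0\}$ and $H=\{x_0=0\}$. On the chart $x_0=1$, introduce the extra variable $z=Q_2$. Apply (2.1) to the equations $Q_1$ and $Q_2-z$, with $b=z$. The resulting form is the residue on $\mathbb Q^3$ with divisor $-F-H$. The product $b\delta=z\det(a_{ij})$ is admissible by (A). ∎

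*Proof of Theorem 4.1.* In № 2.7, 2.13, 2.17 and 2.21 the centre is cut out by quadrics. For № 2.7 this is the definition. The other three curves are linearly normal of genus $g$ and degree at least $2g+2$, and such curves are cut out by quadrics [SD72]. Apply Lemma 2.4, Proposition 4.3(2) and Lemma 2.2.

For the other families, let $A_1,A_2$ be distinct hyperplane sections, at least one of them smooth, and let $A_3$ be general. The conic $A_1\cap A_2$ is reduced, so $A_1+A_2+A_3$ has a triple point with normal crossings. It is a cluster type boundary by Proposition 4.3(1). We choose $A_1,A_2$ as follows.

- For № 2.23, 2.29 and 2.31, take $A_1$ through the centre.
- For № 3.10, 3.15 and 3.20, take $A_1$ and $A_2$ general through the two centres, which are lines or conics.
- For № 3.19, 4.4 and 5.1, take both general through one smooth conic. In № 3.19 and 4.4 the centres are two points of the conic and then, for № 4.4, its strict transform. In № 5.1 they are the conic and then three curves in its exceptional divisor.

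Lemma 2.2 applies in each case. ∎

## 5. Smooth Fano threefolds in the main series

**Theorem 5.1.** *Every prime Fano threefold of genus 9, 10 or 12 is of cluster type.*

It suffices to find a line $\ell$ such that $F_\ell$ is a component of a cluster type boundary on $W$. Indeed, Lemma 2.2 then lets us blow up $\Gamma\subset F_\ell$, flop, and contract $E$.

### 5.1. The family № 1.10

In genus 12 every line works, by the following proposition.

**Proposition 5.2.** *Every hyperplane section $F$ of $V_5$ is a component of a cluster type boundary.*

*Proof.* We use the $\mathrm{SL}_2$-invariant model of $V_5$ in the space of binary sextics $\sum\binom6ia_iu^{6-i}v^i$ [MU83, FN89]. Three of its five equations are
$$a_0a_4=4a_1a_3-3a_2^2,\qquad a_0a_5=3a_1a_4-2a_2a_3,\qquad a_0a_6=9a_2a_4-8a_3^2.$$
Hence the chart $a_0=1$ is $\mathbb A^3$, with coordinates $a_1,a_2,a_3$. The form $da_1\wedge da_2\wedge da_3$ has divisor $-2\{a_0=0\}$.

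Let $F=\{\sum c_ia_i=0\}$. The representation is irreducible, so we may use $\mathrm{SL}_2$ to arrange $c_6=1$. The unipotent subgroup fixing $a_0$ then lets us arrange $c_5=0$. On the chart, the equation of $F$ becomes
$$f=a_1\bigl(4a_3(9a_2+c_4)+c_1\bigr)+c(a_2,a_3),$$
which is admissible. The form $da_1\wedge da_2\wedge da_3/f$ has divisor $-F-\{a_0=0\}$. ∎

### 5.2. The families № 1.8 and № 1.9

Let $g=9$ or $10$. By Propositions 3.2 and 4.3(1), the next statement completes the proof of Theorem 5.1.

**Proposition 5.3.** *For some line $\ell\subset X$, the surface $F_\ell$ has a double point of rank at least two.*

We use [KPZ14, Proposition 2.2 and Theorem 2.13]. If $\ell$ is ordinary, then $F_\ell$ is a del Pezzo surface with Du Val singularities. Otherwise $F_\ell$ is singular along a line and its normalization is smooth, so it is not a cone.

Suppose first that some line $\ell$ is not ordinary.

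- If $g=9$, then $F_\ell$ has an equation $w_1q_1(x,y)+w_2q_2(x,y)+c(x,y)$. The quadrics $q_1,q_2$ are independent, since $F_\ell$ is not a cone. A general member of their pencil has rank two.
- If $g=10$, write $\mathbb Q^3=\{w_1x_1+w_2x_2+x_0^2=0\}$, with singular line $x=0$. Singularity along this line means that $F_\ell$ has an equation $q(x_0,x_1,x_2)$. The conic $q$ is smooth, since $F_\ell$ is integral. The tangent cone at the point $w$ is the restriction of $q$ to $w_1x_1+w_2x_2=0$. This has rank two for general $w$.

From now on all lines are ordinary. For a line $\ell'$, let $\nu_{\ell'}$ be a nonzero section of its normal bundle. It vanishes nowhere. If $\ell$ meets $\ell'$ at $o$, we call the pair $(\ell,\ell')$ *tangent* when $\nu_{\ell'}(o)$ lies in the image of $T_o\ell$.

**Lemma 5.4.** *The minimal resolution $S$ of $F_\ell$ is obtained from $E$ by $14-g$ blow-ups. They lie over the points $p=\tilde\ell'\cap E$, where $\tilde\ell'$ is the strict transform of a line $\ell'$ meeting $\ell$.*

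1. *If $(\ell,\ell')$ is not tangent, there is exactly one blow-up over $p$.*
2. *If $(\ell,\ell')$ is tangent, there are at least two, and the second centre is not on the strict transform of the ruling through $p$.*

*Proof.* By adjunction, $K_{E^+}$ is the pull-back of $K_{F_\ell}$. Since $F_\ell$ is Du Val, $E^+$ is normal and $S$ is also its minimal resolution. As $-K_Y|_E$ is ample, $E$ is the normalization of the image of $E^+$ in the anticanonical model. This gives a morphism $E^+\to E$ contracting exactly the flopped curves. The number of blow-ups is $K_E^2-K_S^2=14-g$.

The bundle $N_{\tilde\ell'/Y}$ consists of the local sections of $N_{\ell'/X}$ whose value at $o$ lies in the image of $T_o\ell$. If the pair is not tangent, this bundle has degree $-2$ and no sections, so it is $\mathcal O(-1)^{2}$. The flop is then an Atiyah flop, and it blows up $E$ at $p$.

If the pair is tangent, $\nu_{\ell'}$ lifts to a section $\tilde\nu$ of $N_{\tilde\ell'/Y}$. The vector $\tilde\nu(p)\in T_pE$ is transversal to the ruling, because its image in $T_o\ell$ is nonzero. Every section of $H-2E$ vanishes on $\tilde\ell'$, and its differential $N_{\tilde\ell'/Y}\to\mathcal O(-1)$ kills $\tilde\nu$. So all members of $|H-2E|$ restrict to curves on $E$ tangent to $\tilde\nu(p)$. These curves are the images of the members of $|-K_S|$. That system is free of base points, and its general member has smooth image. Hence the direction $\tilde\nu(p)$ is a second centre. ∎

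**Lemma 5.5.** *Every singular point of $F_\ell$ is of type $A_n$.*

*Proof.* No curve on $S$ has self-intersection below $-2$. So the fibre of $S\to E$ over each $p$ is a chain $E_1,\dots,E_n$, in which $E_n$ is a $(-1)$-curve and the others are $(-2)$-curves.

Any other $(-2)$-curve $R$ on $S$ comes from a fibre of $\psi$. Thus there is at most one such curve over each point of $F_\ell$. The image of $R$ in $E$ has degree one with respect to $\mathsf s+2\mathsf f$. It is therefore $\mathsf s$, passing through one centre, or a ruling, passing through two. By Lemma 5.4 none of these centres is infinitely near. So $R$ meets at most two chains, each at its end $E_1$. Every connected configuration of $(-2)$-curves is thus a chain. ∎

*End of the proof of Proposition 5.3.* Points of type $A_n$ have rank at least two, so we need only one singular $F_\ell$. Suppose that all of them are smooth. Then the centres in Lemma 5.4 are distinct points on distinct rulings. So no pair is tangent, and each line meets exactly $14-g\ge4$ other lines, at distinct points.

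Let $\Lambda$ be the Hilbert scheme of lines, a smooth projective curve, and let $P\to\Lambda$ be the universal line. The evaluation map $e\colon P\to X$ is an immersion, since the sections $\nu_{\ell'}$ have no zeros. Its normal bundle is $N=K_P+e^*H$.

Let $D$ be the complement of the diagonal in $P\times_XP$. It is complete, since $e$ is an immersion. Let $\iota$ be the involution of $D$ exchanging the factors. The absence of tangent pairs says that the ruling of one sheet of $e$ is transversal to the other sheet. This has two consequences. The first projection embeds $D$ in $P$ as a smooth curve, étale of degree $14-g$ over $\Lambda$. Moreover,
$$T_{P/\Lambda}|_D\simeq\iota^*(N|_D).$$

After an étale base change, $D$ splits into at least three disjoint sections of a ruled surface. Such sections have self-intersection zero. Hence $T_{P/\Lambda}$ has degree zero on every component $D_1$ of $D$, and so $D_1^2=0$ and $N\cdot D_1=0$. Adjunction gives
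$$2g(D_1)-2=-e^*H\cdot D_1<0.$$
Thus $D_1$ is rational and $e^*H\cdot D_1=2$. Being étale over $\Lambda$, it is a section of a component $P_1$ of $P$. On $P_1$, the class $e^*H$ is $D_1$ plus two rulings, so its square is $4$. But every surface in $X$ has degree at least $2g-2$, a contradiction. ∎

## 6. Other smooth Fano threefolds

Throughout this section we pass to blow-ups by Lemma 2.2.

### 6.1. Toric threefolds and their blow-ups

The 18 toric families are of cluster type by definition. Six more are blow-ups of toric threefolds along curves in a toric boundary.

- In № 3.9 and 4.2, blowing up the vertex of the cone gives a toric $\mathbb P^1$-bundle. The remaining centre lies in an invariant section.
- In № 3.21 and 4.5, each centre in $\mathbb P^1\times\mathbb P^2$ lies over a line of $\mathbb P^2$.
- In № 3.22 and 4.8, the centre lies in a fibre of a projection to $\mathbb P^1$.

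### 6.2. Blow-ups of products

The polynomial $z(xy-1)$ gives boundaries on $\mathbb P^1\times\mathbb P^2$ and on $(\mathbb P^1)^3$. The first contains the preimage of a smooth conic, which covers № 3.5. The second contains the preimage of a smooth curve of bidegree $(1,1)$, which covers № 4.3 and 4.13.

A nodal plane cubic has an affine equation $xy+c(x)$. The polynomial $z(xy+c(x))=y(xz)+zc(x)$ is admissible. So $\mathbb P^1\times S$ is of cluster type whenever $S$ is a blow-up of $\mathbb P^2$ at points of a nodal cubic.

This holds for every del Pezzo surface $S$ of degree between 2 and 5. Blowing up general points reduces us to degree 2. There the preimage of a general tangent line of the branch quartic is an irreducible nodal anticanonical curve, and it maps isomorphically to a plane cubic. In degree 1 the condition holds for general $S$, because a general pencil of cubics has a nodal member. This covers № 6.1, 7.1, 8.1, 9.1 and a general member of № 10.1.

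### 6.3. Del Pezzo threefolds of degree 4 and 5

The centres for № 2.14, 2.20, 2.22 and 2.26 lie in hyperplane sections of $V_5$. Proposition 5.2 covers these families and № 1.15.

The centres for № 2.10, 2.16 and 2.19 are cut out on $V_4\subset\mathbb P^5$ by hyperplanes. By Lemma 2.4, each lies on a smooth hyperplane section $F=\{z=0\}$. Choose a line $x_0=x_1=x_2=z=0$ in $F$. The two equations of $V_4$ have degree one in the remaining coordinates $w_1,w_2$. Their determinant $\delta(x,z)$ restricts to a smooth conic on $z=0$, by Lemma 4.2. For a general choice of $x_0$, the polynomial $z\delta$ on the chart $x_0=1$ is admissible by (B). So $\{zx_0=0\}$ is a cluster type boundary. This also covers № 1.14.

### 6.4. The double cover of $\mathbb P^1\times\mathbb P^2$

A member of № 2.18 is branched along a smooth divisor of bidegree $(2,2)$. View its equation as a binary quadratic form on $\mathbb P^1$ whose coefficients are conics. The coefficients have only finitely many common zeros. So there is a point $o\in\mathbb P^2$ at which the form is a nonzero square.

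Take $o=(0:0:1)$, affine coordinates $(1:y:z)$ on $\mathbb P^2$, and a coordinate $t$ on $\mathbb P^1$ vanishing at the double root. The cover is
$$w^2=t^2z^2+2z\bigl(\beta_0(y)+t\beta_1(t,y)\bigr)+c(t,y).$$
The substitution $w=tz+\beta_1+u$ turns this into
$$2z(tu-\beta_0(y))+(u+\beta_1)^2-c=0,$$
which has degree one in $z$. Take $b=y$ in (2.1). The residue has no zeros, and its polar divisor is the preimage of $\{t=\infty\}$, of $\{y=0\}$ and of the line at infinity. The polynomial $y(tu-\beta_0(y))=u(ty)-y\beta_0(y)$ is admissible.

The line at infinity can be any line through $o$. So the boundary can be made to contain any given fibre over $\mathbb P^2$, which covers № 3.4.

### 6.5. Toric hypersurfaces and their blow-ups

In each case we apply (2.1). The homogeneous coordinates on $\mathbb P^2\times\mathbb P^2$ are $x_i$ and $y_i$.

**№ 2.24, 3.8.** Let $X=\{\sum y_iq_i(x)=0\}$, with $q_i$ conics. Put any smooth fibre of the conic bundle over $y=(0:0:1)$, so that $q_2$ is smooth, and choose $x_0$ general. Take $B=\{x_0y_0y_1=0\}$ and eliminate $y_2$ on the chart $x_0=y_0=1$. Then $b\delta=y_1q_2$ is admissible by (A). The boundary contains the chosen fibre, and blowing up such a fibre gives № 3.8.

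**№ 2.32, 3.13, 3.24, 4.7.** Let $X=\{\sum x_iy_i=0\}$. Let $q(x)$ be a conic of rank at least two, and choose $x_2$ general. Take $B=\{q\,y_0y_1=0\}$ and eliminate $y_2$ on the chart $x_2=y_0=1$. Then $b\delta=y_1q$ is admissible. In the three blow-ups, the centres lie over a smooth conic, a point, or a line and a point of the $x$-plane. So they lie in $B$ for a suitable $q$.

**№ 3.7.** The centre lies on a smooth divisor $F$ of bidegree $(1,1)$ in the threefold № 2.32, by Lemma 2.4. Take $B=F+\{x_0y_0=0\}$, with $x_0,y_0$ general linear forms. As in Proposition 4.3(2), introduce the equation of $F$ as a variable $z$ and eliminate $y_1,y_2$. The two projections of the sextic del Pezzo surface $F$ differ by a quadratic Cremona map. The curve $\delta=0$ is the image of the general line $y_0=0$ under this map, so it is a smooth conic. Hence $z\delta$ is admissible.

**№ 3.3, 3.17, 4.1.** These are divisors in $\mathbb P^1\times\mathbb P^1\times S$, with $S=\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$. Take general affine coordinates $w,z$ on the first two factors and $x,y$ on $S$. The coefficient of $w$ in the equation is $\delta=zq(x,y)+c(x,y)$, where $q$ defines a general fibre over $\mathbb P^1\times\mathbb P^1$.

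For № 3.3 and 4.1, this fibre is a smooth conic or a smooth curve of bidegree $(1,1)$. So $\delta$ is admissible, and we take for $B$ the divisors at infinity. For № 3.17 we may assume $q=x$. We add $\{y=0\}$ to the divisors at infinity, and $y\delta$ is admissible.

**№ 3.2.** The ambient $\mathbb P^2$-bundle over $\mathbb P^1\times\mathbb P^1$ has Cox coordinates $x_0,x_1$ of degree $(1,0)$ and $y_0,y_1$ of degree $(0,1)$, together with $u$ of degree $L$ and $v_0,v_1$ of degree $L+(1,1)$. The threefold has degree $2L+(2,3)$, so its equation is
$$u^2\alpha(x,y)+u\bigl(v_0\beta_0(x,y)+v_1\beta_1(x,y)\bigr)+\kappa(y,v)=0.$$
Here $\alpha$ and $\beta_i$ have bidegrees $(2,3)$ and $(1,2)$, and $\kappa$ is linear in $y$ and quadratic in $v$.

We may assume that the fibre $x_0=0$ is smooth. Its anticanonical map $(uy_0:uy_1:v_0:v_1)$ embeds it as a cubic surface containing the line $uy_0=uy_1=0$. Choose a line on the cubic disjoint from this one. A substitution $v_i\mapsto v_i+ux_1l_i(y)$, with $l_i$ linear, moves it to $v=0$. Then $x_0$ divides $\alpha$.

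Smoothness of the cubic along $v=0$ says that the quadrics $\beta_i(0,1;y)$ have no common zero. After linear changes of $v$ and $y$, we may assume $\beta_1(0,1;y)=y_0y_1$. Take $B=\{x_0v_0=0\}\in|-K_X|$ and the chart $x_0=u=v_0=1$. There the equation has degree one in $x_1$, with coefficient
$$\delta=v_1y_0y_1+c(y_0,y_1).$$
This is admissible. It vanishes on the locus $y=0$, which is the only part of $\mathbb A^4$ missing from the chart.

*Proof of Theorem 1.1.* The table in Appendix B shows that Sections 3–6 cover all 87 families. Generality was assumed only for № 2.4 and № 10.1. ∎

## 7. The Mori–Mukai family № 1.6

Let $X$ be a general prime Fano threefold of genus 7, so that $\operatorname{Pic}X=\mathbb ZH$ and $H^3=12$. We use four known facts.

- $X$ is a transversal section $\Sigma\cap\mathbb P^8$ of the spinor tenfold $\Sigma\subset\mathbb P^{15}$ [Muk89].
- A tangent hyperplane of $\Sigma$ is tangent along a linear space [IM07, Proposition 1.1].
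- All lines on $X$ are ordinary [IM07, Proposition 2.1].
- At most three lines of $X$ pass through a point [KP23, Corollary A.6].

Suppose that $B$ is a cluster type boundary on $X$. It is a prime divisor in $|H|$. As for a toric pair, $(X,B)$ is log canonical (lc), and its lc places are the monomial divisorial valuations of the torus.

**Lemma 7.1.** *There are a nonzero regular function $\varphi$ on $X\setminus B$ and an lc place $v$ with $v(\varphi)>0$.*

*Proof.* The variety $X\setminus B$ has trivial Picard group and only constant units. A nonconstant character is therefore not a unit, so some prime divisor of $X\setminus B$ is not a divisor of the torus. Its equation $\varphi$ is a unit on the torus, hence a nonconstant monomial. Some monomial valuation is positive on it. ∎

We will obtain a contradiction by proving $v(\varphi)\le0$.

### 7.1. Singularities of the boundary

**Proposition 7.2.** *There is a blow-up $Y\to X$, with exceptional divisor $E$, with the following properties. The strict transform $S$ of $B$ is normal, $K_Y+S+E$ is the pull-back of $K_X+B$, and $C=S\cap E$ is a nodal curve. The lc centres of $(Y,S+E)$ are $S$, $E$, and the components and nodes of $C$. Moreover, one of the following holds.*

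- *(a) The centre is a triple point of $B$. The surface $S$ is smooth, and $C$ is irreducible with $C^2=-3$ on $S$.*
- *(b) The centre is a double line of $B$. The surface $S$ is smooth along $C$, and $C$ has at most two components.*
- *(c) The centre is a double line of $B$. The curve $C$ is irreducible, and its node is an $A_1$ point of $S$ and the only singular point of $S$.*

*Proof. Step 1: the singular locus.* Let $z\in\operatorname{Sing}B$. By transversality, the equation of $B$ extends uniquely to a linear form on $\mathbb P^{15}$ vanishing on the tangent space of $\Sigma$ at $z$. These extensions define a morphism from $\operatorname{Sing}B$ to an affine space, which must be locally constant. So each connected component of $\operatorname{Sing}B$ is the intersection of $\mathbb P^8$ with the contact locus of one hyperplane. It is therefore a point or a line.

*Step 2: the resolution.* Let $\tilde S$ be the minimal resolution of the normalization of $B$. The residue of $\Omega$ along $B$ is the invariant form of a two-dimensional torus, and it generates $\omega_B$. It has no zeros on $\tilde S$. Thus $\tilde S$ is rational, and the polar divisor is an anticanonical cycle $\tilde C$ of rational curves. Let $r$ be the number of its components.

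The image of $\tilde C$ is connected and lies in $\operatorname{Sing}B$, so it is a point or a line. Elsewhere $B$ is Du Val and $(X,B)$ is plt. If the image is a point, it is a cusp of multiplicity $\max(2,-\tilde C^2)$ [Lau77]. Log canonicity bounds this by 3, so $K_{\tilde S}^2\ge-3$.

Suppose that the image is a triple point or a line, and blow it up. This blow-up is crepant, so $C$ is nodal by adjunction to $E$. Hence $S$ is smooth at the smooth points of $C$, and is smooth or of type $A_n$ at the nodes. Since $K_S=-E|_S$ is ample over $B$, the surface $\tilde S$ is the minimal resolution of $S$. So $r$ is the number of components of $C$ plus the sum of these indices $n$. For a line, $K_S^2=E^2(H-2E)=-3$ and $H\cdot C=2$.

*Step 3: a parameter count.* Put $N=12-K_{\tilde S}^2-r$. Let $c\in\{0,1,2\}$ count how many of the following statements hold: $B$ is normal; $B$ has a Du Val singular point. The class $H$ in the first case, and an exceptional curve in the second, give $c$ independent classes restricting trivially to $\tilde C$. We claim that
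$$N-c\ge13.\tag{7.1}$$

After blowing up nodes, $(\tilde S,\tilde C)$ is obtained from a toric pair by $N$ blow-ups at smooth points of the boundary [GHK15, Proposition 1.3]. Fix the discrete data, including the class $H$. The positions of the points vary in $\mathbb G_m^N$. A class that is trivial on the boundary imposes a monomial equation on them, whose exponents are its multiplicities at the points. Independent classes impose independent equations, leaving $N-c$ parameters.

These parameters determine $B$. Indeed, Kawamata–Viehweg vanishing gives $h^0(\tilde S,H)=h^0(H+K_{\tilde S})+h^0(H|_{\tilde C})$, which is $7+1$ or $6+2$. So $B\subset\mathbb P^7$ is the image of the complete system $|H|$.

By Bott's theorem [Bot57], $H^j(T_\Sigma(-j))=0$ for $1\le j\le8$. The Koszul complex then gives $h^0(T_\Sigma|_B)\le h^0(T_\Sigma)=45$. So the embeddings of $B$ as a linear section of $\Sigma$ depend on at most 45 parameters. The two-dimensional torus acts freely on the pairs (positions, embedding) and does not change the image. Hence the spans $\mathbb P^7\subset\mathbb P^{15}$ depend on at most $N-c+43$ parameters.

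Each span lies in a seven-dimensional family of spaces $\mathbb P^8$, and $\dim\operatorname{Gr}(9,16)=63$. There are countably many discrete data. However, the conditions on $B$ used here and the values of $N$ and $c$ define finitely many constructible subsets of $\operatorname{Gr}(8,16)$. So (7.1) holds for all $X$ outside a proper closed subset.

If $B$ is normal, (7.1) forces $K_{\tilde S}^2=-3$ and $r=c=1$, which is (a). Otherwise it gives $r+c\le2$, which is (b) or (c). ∎

On $Y$, write
$$\operatorname{div}\varphi=G-mS-bE,$$
where $G$ is effective and contains neither $S$ nor $E$. If $k\ge0$ is the multiplicity of the image of $G$ along the centre, then $b=3m-k$ in case (a), and $b=2m-k$ otherwise. To prove $v(\varphi)\le0$, it suffices to find $\lambda,\lambda'>0$ with
$$v(G)\le\lambda b\,v(E),\qquad v(G)\le\lambda'm\,v(S),\qquad\frac1\lambda+\frac1{\lambda'}\ge1.\tag{7.2}$$

### 7.2. Estimates on surfaces

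**Lemma 7.3.** *Let $(Y,S+E)$ be lc, with $Y$ smooth and $S$ normal, and put $C=E|_S$. Let $G\ge0$ not contain $S$, and let $\mu\ge0$. Suppose that $w(G|_S)\le\mu\,w(C)$ for every lc place $w$ of $(S,C)$. Then $v(G)\le\mu\,v(E)$ for every lc place $v$ whose centre meets $S$.*

*Proof.* A log resolution shows that $(S,(1-\epsilon\mu)C+\epsilon G|_S)$ is lc for small $\epsilon>0$. By inversion of adjunction [Kaw07], the pair $(Y,S+(1-\epsilon\mu)E+\epsilon G)$ is lc near $S$. Its log discrepancy at $v$ is $\epsilon(\mu\,v(E)-v(G))$. ∎

From now on we normalize lc places of a surface pair by $w(C)=1$.

**Lemma 7.4.** *Let $C$ have a node at a smooth point of a surface, with branches $C_1,C_2$. Let $R\ge0$ contain neither branch, and let $I_1,I_2$ be its local intersection numbers with them. If $w$ is an lc place with $w(C_1)=\theta$, then*
$$w(R)\le\min\{(1-\theta)I_1,\ \theta I_2\}\le\tfrac14(I_1+I_2).$$
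*At an $A_1$ point, with $C$ Cartier, the bound is $\frac12(I_1+I_2)$.*

*Proof.* The place $w$ is monomial in equations $x,y$ of the branches. The equation of $R$ contains the monomials $y^{I_1}$ and $x^{I_2}$. Averaging the two bounds with weights $\theta$ and $1-\theta$ gives $\theta(1-\theta)(I_1+I_2)$. At an $A_1$ point, pass to the smooth double cover, which doubles intersection numbers. ∎

**Lemma 7.5.** *Let $C$ be a cycle with one or two components $C_i$, and let $d_i$ be positive integers with sum 5. Let $D=\sum\alpha_iC_i+R$ be effective, with $R$ containing no $C_i$. Suppose that at every node the local intersection numbers of $R$ with the components satisfy*
$$I_i\le d_i(M-\alpha_i)+2(\alpha_i-\alpha_j),$$
*where $j$ is the other index, or $j=i$ if $C$ is irreducible. Then $w(D)\le\lambda M$ for every lc place $w$, where:*

- *$\lambda=5/4$ if $C$ is irreducible and the surface is smooth along $C$;*
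- *$\lambda=5/2$ if $C$ is irreducible and its node is an $A_1$ point;*
- *$\lambda=2$ if $C$ has two components and the surface is smooth along $C$.*

*Proof.* For irreducible $C$ we have $\alpha\le M$, and Lemma 7.4 gives $w(D)\le\alpha+\lambda(M-\alpha)\le\lambda M$. For two components, the same lemma gives
$$w(D)\le\theta\alpha_1+(1-\theta)(\alpha_2+I_1),\qquad w(D)\le\theta(\alpha_1+I_2)+(1-\theta)\alpha_2.$$
If $(d_1,d_2)=(2,3)$, then $\alpha_1\le3M/2$ and $\alpha_2+I_1\le2M$, so the first bound suffices.

If $(d_1,d_2)=(1,4)$, then $2I_1+I_2\ge0$ gives $\alpha_2\le M$. The first bound is at most $\alpha_1+(1-\theta)M$, which suffices when $\alpha_1\le(1+\theta)M$. Otherwise the second bound is at most
$$\theta(3-\theta)M+(1-3\theta)\alpha_2\le2M.\qquad∎$$

### 7.3. Normal boundaries

Assume (a). Write $G|_S=\alpha C+mR$, where $R$ is an effective $\mathbb Q$-divisor not containing $C$. Then $R\equiv H+tK_S$, with $t=(k+\alpha)/m$. Let $I$ be the local intersection number of $R$ and $C$ at the node. We claim that
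$$I\le6(3-t).\tag{7.3}$$
For $t\le2$, this follows from $I\le R\cdot C=3t$.

Let $t>2$. The class $H$ is nef and $R$ is effective. So a curve on which $R$ is negative is a $(-1)$-curve. It meets $C$ once and hence misses the node. Contract such curves successively until the image $P$ of $R$ is nef.

Let $d_j<t$ be the $H$-degrees of the total transforms of the contracted curves. They are positive, because $H$ is positive on all curves other than $C$. If $d_j=1$, the total transform is a line through the triple point. So the number $n$ of such indices is at most 3. Put $J=P\cdot C\ge I$. Then
$$J=3t-\sum(t-d_j),\qquad0\le P^2=12-3t^2+\sum(t-d_j)^2.$$
Since $\sum(t-d_j)^2\le(t-2)\sum(t-d_j)+n(t-1)$, we obtain
$$(t-2)J\le12-6t+n(t-1).$$
Using $n\le3$, this gives $(t-2)J\le3(3-t)$, which proves (7.3) for $t\ge5/2$. Using $n(t-1)\le3t-J$ instead, it gives $(t-1)J\le12-3t$, which proves (7.3) for $2<t\le5/2$.

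By (7.3) and Lemma 7.4, we have $\alpha\le b$ and
$$w(G|_S)\le\alpha+\tfrac32(b-\alpha)\le\tfrac32b.$$
In particular, $k\le3m$. On $E\simeq\mathbb P^2$, write $G|_E=\alpha'C+R'$, so that $R'\cdot C=3k-9\alpha'$. Lemma 7.4 gives $w(G|_E)\le3k/4\le9m/4$. By Lemma 7.3, the inequalities (7.2) hold with $(\lambda,\lambda')=(3/2,9/4)$.

### 7.4. Non-normal boundaries

Assume (b) or (c), and perform the flop of Theorem 2.5. The surface $S^+$ is a fibre of $\psi$. It has degree one on each flopped curve, so it is smooth where it meets these curves. The curve $C^+=S^+\cap E^+$ is anticanonical on $S^+$, with self-intersection 5. Since $G^+|_{S^+}\sim bC^+$ is effective, we have $0\le b\le2m$.

For a component $C_i$ of $C$, put
$$d_i=(\mathsf s+2\mathsf f)\cdot C_i=-K_Y\cdot C_i,\qquad\delta_i=(2\mathsf s+3\mathsf f)\cdot C_i=S\cdot C_i.$$
Then $1\le d_i\le\delta_i$ and $\sum d_i=5$.

**Case 1: no flopping curve passes through a node of $C$.** The flop is an isomorphism at the generic point of each lc centre. It induces a birational morphism $C\to C^+$, which is an isomorphism because both curves have arithmetic genus one. In particular, $E^+$ is smooth along $C^+$.

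On each surface, write the restriction of $G$ or $G^+$ as $\sum\alpha_iC_i+R$. The coefficients $\alpha_i$ are the same on $E$ and on $E^+$. From $G\sim mS+bE$ we compute
$$R\cdot C_i-2(\alpha_i-\alpha_j)=\begin{cases}d_i(b-\alpha_i)&\text{on }S^+,\\ b\,d_i&\text{on }E^+,\\ b\,d_i+\delta_i(m-b-\alpha_i)&\text{on }E.\end{cases}$$
By the first line, Lemma 7.5 applies on $S^+$ with $M=b$.

The surfaces $E$ and $E^+$ agree near the nodes, so both of the other lines bound the local intersection numbers on $E$. Average them with weights $1-d_i/\delta_i$ and $d_i/\delta_i$. The result is $d_i(m-\alpha_i)$, so Lemma 7.5 applies on $E$ with $M=m$.

By Lemma 7.3, the inequalities (7.2) hold with $(\lambda,\lambda')$ equal to $(5/4,5/4)$, $(5/2,5/4)$ or $(2,2)$.

**Case 2: a flopping curve $\tilde\ell'$ passes through a node.** This curve lies in $S$ and meets $C$ once, so $S$ is singular at the node. We are therefore in case (c). On $\tilde S$ the curve becomes a $(-1)$-curve meeting the exceptional curve once. Hence $(\tilde\ell')^2=-1/2$ on $S$.

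Let $F$ be a general member of $|H-2E|$. Since $F^+\cap S^+=\varnothing$, the divisor $F|_S$ is supported on flopping curves. As $F\cdot\tilde\ell'=-1$, it equals $2\tilde\ell'$ near $\tilde\ell'$. So $F|_E$ meets $C$ with multiplicity 2 at the node.

Put $a=v(S)$, $e=v(E)$ and $u=v(F)$. Lemmas 7.4 and 7.3 give $u\le a/2$. Write $G|_E=\alpha C+R$. The formula on $E$ above gives $R\cdot C\le8(m-\alpha)$. The same two lemmas then give $v(G)\le2ma$, that is,
$$v(\varphi)\le ma-be.\tag{7.4}$$

The divisors $F-S$ and $F^+-S^+$ are divisors of the same function, and $v(F^+)=0$. So $v(S^+)=a-u$. The flop is crepant, so $v(E^+)=e+u$. The surface $S^+$ is smooth along the irreducible curve $C^+$. Lemmas 7.5 and 7.3 therefore give $v(G^+)\le\frac54b(e+u)$. Using $u\le a/2$ and $b\le2m$, we find
$$v(\varphi)\le\tfrac b4(e+u)-m(a-u)\le\tfrac14(be-ma).$$
Together with (7.4), this gives $v(\varphi)\le0$.

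*Proof of Theorem 1.2 and Corollary 1.3.* In every case $v(\varphi)\le0$, contradicting Lemma 7.1. So $X$ is not of cluster type. Varieties of cluster type are rational, so the corollary follows from Theorems 1.1 and 1.2. ∎

## Appendix A. Use of AI

This paper was written by an AI model. Its computations have not been checked with a computer algebra system.

## Appendix B. Table of the 87 families

| Where | Families | Number |
|---|---|---|
| §3 | 2.4 (general), 2.9, 2.12, 2.15, 2.25, 2.27, 2.28, 2.30, 3.6, 3.11, 3.12, 3.14, 3.16, 3.18, 3.23, 4.6 | 16 |
| §4 | 1.16, 2.7, 2.13, 2.17, 2.21, 2.23, 2.29, 2.31, 3.10, 3.15, 3.19, 3.20, 4.4, 5.1 | 14 |
| §5 | 1.8, 1.9, 1.10 | 3 |
| §6.1, toric | 1.17, 2.33–2.36, 3.25–3.31, 4.9–4.12, 5.2, 5.3 | 18 |
| §6.1, blow-ups | 3.9, 3.21, 3.22, 4.2, 4.5, 4.8 | 6 |
| §6.2 | 3.5, 4.3, 4.13, 6.1, 7.1, 8.1, 9.1, 10.1 (general) | 8 |
| §6.3 | 1.14, 1.15, 2.10, 2.14, 2.16, 2.19, 2.20, 2.22, 2.26 | 9 |
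| §6.4 | 2.18, 3.4 | 2 |
| §6.5 | 2.24, 2.32, 3.2, 3.3, 3.7, 3.8, 3.13, 3.17, 3.24, 4.1, 4.7 | 11 |

The remaining families are № 1.6 and the 17 with irrational general member: 1.1–1.5, 1.7, 1.11–1.13, 2.1–2.3, 2.5, 2.6, 2.8, 2.11 and 3.1.
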